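\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VF}{\operatorname{VF}_{\mathrm{alg}}}
\newcommand{\Lie}{\operatorname{Lie}_{\mathrm{alg}}}
\newcommand{\Xs}{X^{\mathrm{sing}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Span}{\operatorname{Span}}

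\begin{document}

\title[Sharp exponents in the algebraic density property]{Sharp exponents in the algebraic density property for affine toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutzschebauch, Leuenberger and Liendo proved that an affine toric variety $X$ of dimension $n\geq2$ has the algebraic density property relative to each invariant closed subvariety $Y$ that contains the singular locus but not the whole toric boundary. The property involves an unspecified power $\ell$ of the ideal of $Y$. We find the best general value of $\ell$ for $\Q$-factorial $X$. If the class group has order $d$, one can take $\ell=0$ for $d\leq2$ and $\ell=d-1$ for $d\geq3$, and this is optimal for every $n$ and $d$. For arbitrary $X$ we give an explicit bound which is optimal up to a factor depending only on $n$. The lower bounds come from a restriction on the divergence of complete algebraic vector fields that holds in every dimension. We also correct the classification of toric surfaces with the strong algebraic density property, from which an infinite family was missing.
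\end{abstract}

\maketitle

\section{Introduction}

The work of Anders\'en and Lempert \cite{AL92} showed that $\C^n$, $n\geq2$, has enough automorphisms to approximate large classes of locally defined injective holomorphic maps. The reason is that the complete vector fields, those whose flow is defined for all complex times, generate a dense Lie algebra. Varolin \cite{Va01} called this the density property and also introduced its algebraic form, the algebraic density property (ADP). See \cite{FK22} for a survey.

For automorphisms that fix a subvariety one needs a relative version. Let $X$ be a complex affine variety and $Y\supseteq\Xs$ a closed subvariety with ideal $I$. Write $\VF(X,Y)$ for the module of derivations of $\C[X]$ with image in $I$, and $\Lie(X,Y)$ for the Lie algebra generated by its complete elements.

\begin{definition}
The \emph{exponent} of the pair $(X,Y)$ is
\[
\ell(X,Y)=\inf\{\ell\in\Z_{\geq0}\mid I^\ell\VF(X,Y)\subseteq\Lie(X,Y)\}.
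\]
In the terminology of \cite{KLL15}, $X$ has the \emph{ADP relative to $Y$} if the exponent is finite, and the \emph{strong ADP relative to $Y$} if it is zero. When $Y$ is not mentioned, $Y=\Xs$.
\end{definition}

Let $X$ be a normal affine toric variety of dimension $n\geq2$ with torus $\TT$, and let $Y\supseteq\Xs$ be a proper closed $\TT$-invariant subvariety. Kutzschebauch, Leuenberger and Liendo \cite[Theorem~3.7]{KLL15} proved that $\ell(X,Y)$ is finite exactly when $X\setminus Y\neq\TT$. In that case we call $(X,Y)$ a \emph{toric pair}. Their exponent comes from the Nullstellensatz and is not explicit. Its value matters because it is the order of vanishing along $Y$ that is required in the approximation theorem (see Section~\ref{sec:hol}).

Let $\sigma\subseteq N_\Q$ be the cone of $X$. Denote by $\Delta(X)$ the largest index in $N\cap\Span\sigma$ of a sublattice generated by $\dim\sigma$ linearly independent primitive ray generators. If $X$ is $\Q$-factorial, that is, if $\sigma$ is simplicial, then $\Delta(X)$ is the order of the class group $\Cl(X)$. Our main result is the following (see Theorems~\ref{simplicial}, \ref{general} and~\ref{sharp}).

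\begin{theorem*}
Let $(X,Y)$ be a toric pair of dimension $n$ and let $d=\Delta(X)$.
\begin{enumerate}[$(i)$]
\item If $X$ is $\Q$-factorial, then $\ell(X,Y)=0$ for $d\leq2$ and $\ell(X,Y)\leq d-1$ for $d\geq3$.
\item In all cases $\ell(X,Y)\leq n^2d$.
\end{enumerate}
Moreover, for every $n\geq2$ and $d\geq3$ there is a $\Q$-factorial toric pair with these invariants and $\ell(X,Y)=d-1$.
\end{theorem*}

In particular, every toric pair with $X$ smooth has the strong ADP. Varolin \cite{Va01} had treated $\C^n$ with fewer than $n$ coordinate hyperplanes. Kaliman and Kutzschebauch \cite[Section~4]{KK08} showed that $\ell(\C^n,Y)$ is finite for every $Y$ of codimension at least two, and zero if in addition all Zariski tangent spaces of $Y$ have dimension less than $n$. That condition excludes, for instance, the union of the coordinate axes in $\C^3$. Further relative density results appear in \cite{HKR26}.

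For singular toric varieties, the only earlier information on the exponent that we know of concerns surfaces with $Y=\Xs$ \cite[Section~5]{KLL15}. It rests on Brunella's classification of complete vector fields on $\C^2$ \cite{Br04}, and it yields the value $d-1$ for the surface $xy=w^d$. In our extremal examples $Y$ is a divisor. We also show that $\ell(X,\Xs)$ is unbounded among isolated quotient singularities of any fixed dimension (Proposition~\ref{isolated}).

Part $(i)$ fails without $\Q$-factoriality (Proposition~\ref{unimodular}). We do not know whether the factor $n^2$ in $(ii)$ can be replaced by a constant, and we do not classify the pairs of exponent zero in dimension $n\geq3$.

For surfaces the known classification needs a correction. For coprime $0<e<d$, let $V_{d,e}$ be the quotient of $\C^2$ by $(u,v)\mapsto(\zeta u,\zeta^ev)$, with $\zeta$ a primitive $d$-th root of unity. The second family below is absent from \cite[Corollary~5.5]{KLL15} (see Theorem~\ref{surfaces}).

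\begin{theorem*}
The surfaces $V_{d,e}$ with the strong ADP are those with $e\mid d+1$ and $e^2\neq d+1$, and those with $8\mid d$ and $e=d/2+1$.
\end{theorem*}

The upper bounds refine a bracket computation from \cite{KLL15} and combine it with a subset sum argument in $\Cl(X)$. The lower bounds need a substitute for Brunella's classification in higher dimension. This is Theorem~\ref{divergence}, which extends Anders\'en's theorem \cite{An00} that complete algebraic vector fields on $(\C^*)^n$ preserve the Haar form. The idea of using Nevanlinna theory for such a purpose is Anders\'en's. We combine it with the regularity of the Gauss--Manin connection.

\section{Complete vector fields and their divergence}

In this section we prove the general obstruction behind all our lower bounds in higher dimension. The divergence of a vector field $\xi$ with respect to a form $\Omega$ of top degree is defined by $L_\xi\Omega=(\dv_\Omega\xi)\,\Omega$. We use two classical results.

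\smallskip
\noindent\textbf{Regularity} \cite[II.5 and Th\'eor\`eme II.7.9]{De70}. Let $U\to S$ be a smooth morphism of smooth affine varieties, of relative dimension $q$. After $S$ is replaced by a dense affine open subset, the relative de Rham cohomology $H=\Omega^q_{U/S}/d\Omega^{q-1}_{U/S}$ is a vector bundle on $S$ whose Gauss--Manin connection $\nabla$ is regular. Thus, on a smooth projective compactification $\bar S$ with simple normal crossing boundary, $H$ extends to an algebraic vector bundle on which $\nabla$ has logarithmic poles. Recall that $\nabla_\eta[\alpha]=[L_{\tilde\eta}\alpha]$ for any lift $\tilde\eta$ to $U$ of a vector field $\eta$ on $S$.

\smallskip
\noindent\textbf{The logarithmic derivative lemma} \cite{Vi77}. Let $F\not\equiv0$ be meromorphic on $\C^k$ and let $D$ be a partial derivative. With $m$ and $T$ the Nevanlinna proximity and characteristic functions,
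\[
m(r,DF/F)=O(\log^+T(r,F)+\log r)
\]
for $r$ outside a set of finite measure. Consequently $T(r,DF)=O(T(r,F)+\log r)$ outside such a set.

\begin{theorem}\label{divergence}
Let $\xi$ be a complete algebraic vector field on $W=\C^a\times(\C^*)^{n-a}$, and let $\Omega_1,\dots,\Omega_s$ be nowhere vanishing algebraic $n$-forms on $W$. Put $h_i=\dv_{\Omega_i}\xi$, and let $K\subseteq\C(W)$ be the field generated over $\C$ by all $\xi^j(h_i)$, $j\geq0$. If the $h_i$ are not all zero, then there are an index $i$ and a rational vector field $\theta$ on $W$ such that
\[
\theta(K)=0\qquad\text{and}\qquad\dv_{\Omega_i}\theta=1 .
\]
\end{theorem}

\begin{proof}
The field $K$ is finitely generated and stable under $\xi$. Let $k$ be its transcendence degree. If $k=0$, some $h_i$ is a non-zero constant and we take $\theta=\xi/h_i$. Assume now that $k\geq1$ and that no $\theta$ as in the statement exists. We show that all $h_i$ vanish.

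\smallskip
\emph{Step 1.} Choose a smooth affine variety $S$ with function field $K$ on which $\xi$ is regular, together with $g_1,\dots,g_k\in\C[S]$ such that $\Omega_S=dg_1\wedge\dots\wedge dg_k$ vanishes nowhere. The inclusion $K\subseteq\C(W)$ gives a smooth morphism $\pi\colon U\to S$ on a dense affine open set $U\subseteq W$. Shrink $S$ so that the regularity theorem applies. Write $\Omega_i=\pi^*\Omega_S\wedge\alpha_i$ with relative $(n-k)$-forms $\alpha_i$, and put $\gamma=\dv_{\Omega_S}\xi\in K$. Taking Lie derivatives gives
\begin{equation}\label{eigen}
\nabla_\xi[\alpha_i]=(h_i-\gamma)[\alpha_i].
\end{equation}
Each class $[\alpha_i]\in H\otimes K$ is non-zero. This is clear if $k=n$. If $k<n$ and $\alpha_i=d\beta$ for a rational relative form $\beta$, write $\beta=\iota_\theta\alpha_i$ with $\theta$ a rational vector field tangent to the fibers. Then $\theta(K)=0$ and $L_\theta\Omega_i=\Omega_i$, contrary to our assumption.

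\smallskip
\emph{Step 2.} We claim that there are a finite set $\mathcal F\subseteq K^*$ and a constant $C$ such that
\begin{equation}\label{pointwise}
|h_i-\gamma|\leq C\sum_{f\in\mathcal F}\left|\frac{\xi(f)}{f}\right|\qquad(i=1,\dots,s)
\end{equation}
on a dense Zariski open subset of $S$. Every point of $\bar S$ has a Zariski neighborhood on which the extension of $H$ is trivial and the connection matrix is $\sum_lA_l\,dt_l/t_l$, with $t_l\in K^*$ and regular matrices $A_l$. Cover $\bar S$ by finitely many compact subsets of such neighborhoods. On each of them the $A_l$ are bounded. If $b=(b_\mu)\neq0$ is the coordinate vector of $[\alpha_i]$, then \eqref{eigen} reads
\[
(h_i-\gamma)\,b=\xi(b)+\sum_l\frac{\xi(t_l)}{t_l}A_l\,b .
\]
At a given point take the row $\mu$ for which $|b_\mu|$ is largest and divide it by $b_\mu$. This proves \eqref{pointwise}, with $\mathcal F$ the set of all $t_l$ and all non-zero $b_\mu$ that occur.

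\smallskip
\emph{Step 3.} Let $\varphi_t$ be the flow of $\xi$ and $\kappa\colon\C^n\to W$ the universal covering. Put $\Phi_t=\varphi_t\circ\kappa$. For $f\in K$, the function $\hat f(t,x)=f(\Phi_t(x))$ is meromorphic on $\C^{n+1}$, and $\partial_t\hat f=\widehat{\xi(f)}$. Let $J$ be a $k\times k$ minor of $(\partial\hat g_l/\partial x_\mu)$ that is not identically zero. It is a coefficient of the form $\Phi_t^*\pi^*\Omega_S$, so $\partial_tJ=\hat\gamma J$. By \eqref{pointwise}, outside a proper analytic subset of $\C^{n+1}$ we have
\begin{equation}\label{logder}
|\hat h_i|\leq\left|\frac{\partial_tJ}{J}\right|+C\sum_{f\in\mathcal F}\left|\frac{\partial_t\hat f}{\hat f}\right| .
\end{equation}
Put $T(r)=\log r+\sum_iT(r,\hat h_i)$. The estimates that follow hold outside a set of finite measure. The function $J$ and the $\hat f$ are rational expressions in finitely many derivatives of the $\hat h_i$, so their characteristic functions are $O(T(r))$. The $\hat h_i$ are entire. Hence \eqref{logder} and the logarithmic derivative lemma give
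\[
T(r,\hat h_i)=m(r,\hat h_i)+O(1)=O(\log T(r)+\log r).
\]
Therefore $T(r)=O(\log r)$, and the $\hat h_i$ are polynomials. It follows that $J$ and the $\hat f$ are rational functions. For general fixed $x$ the right hand side of \eqref{logder} then tends to zero as $t\to\infty$. So every $\hat h_i$ is zero.
\end{proof}

To apply the theorem we test $\theta$ against series expansions. Fix a total order on the group $\Q^n$. Let $\HH$ be the field of Hahn series $\sum_{m\in\Q^n}c_mx^m$ with well-ordered support. It is algebraically closed \cite{ML39}, so any finite extension $F$ of $\C(x_1,\dots,x_n)$ embeds in it. The derivations $E_i=x_i\partial/\partial x_i$ act termwise on $\HH$ and preserve $F$. Every $\C$-derivation of $F$ has the form $\theta=\sum\theta_iE_i$ with $\theta_i\in F$, and so it also acts on $\HH$. Its divergence with respect to the Haar form $\omega=\bigwedge dx_i/x_i$ is $\sum E_i(\theta_i)$.

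\begin{lemma}\label{constant}
Let $u\in\HH^*$ and $g\in\HH$. If a derivation $\theta$ of $F$ satisfies $\dv_\omega\theta+\theta(u)/u=1$ and $\theta(g)=0$, then the constant term of $gu$ is zero.
\end{lemma}

\begin{proof}
The hypotheses give $gu=\sum_iE_i(gu\theta_i)$.
\end{proof}

For $W=(\C^*)^n$ and $g=u=1$, Theorem~\ref{divergence} and Lemma~\ref{constant} recover Anders\'en's theorem. They also give the following.

\begin{corollary}\label{vertex}
Let $\xi$ be a complete algebraic vector field on $W$, and let $\Omega=x^{m_0}\omega$, with $m_0\neq0$, be regular and nowhere vanishing on $W$. Let $h_0$ be the constant term of the Laurent polynomial $h=\dv_\Omega\xi$. Then no positive multiple of $m_0$ is a vertex of the Newton polytope of $h-h_0$.
\end{corollary}

\begin{proof}
Suppose that $km_0$ is a vertex, $k>0$. Order $\Q^n$ so that it is the least exponent of $h-h_0$. Take $\theta$ from Theorem~\ref{divergence}, and put $u=x^{m_0}$ and $g=(h-h_0)^{-1/k}$. Then $\theta(g)=0$, while the leading term of $gu$ is a non-zero constant. This contradicts Lemma~\ref{constant}.
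\end{proof}

\section{Upper bounds for the exponent of a toric pair}

We begin with notation; see \cite{CLS11} for toric geometry. Let $(X,Y)$ be a toric pair. Thus $\C[X]=\C[\sigma^\vee_M]$, where $M$ and $N$ are dual lattices of rank $n$ and $\sigma^\vee_M=\sigma^\vee\cap M$. Let $\rho_1,\dots,\rho_r$ be the primitive ray generators of $\sigma$. We call $m_i=\langle m,\rho_i\rangle$ the \emph{entries} of $m\in M$. A \emph{root at $j$} is an $s\in M$ with $s_j=-1$ and $s_i\geq0$ for $i\neq j$.

For $e\in M$ and $p\in N_\C$ let $\partial_{e,p}$ be the vector field of degree $e$ given by $\chi^m\mapsto\langle m,p\rangle\chi^{m+e}$. With $\omega$ the Haar form of $\TT$,
\begin{equation}\label{bracket}
\dv_\omega\partial_{e,p}=\langle e,p\rangle\chi^e,\qquad
[\partial_{e,p},\partial_{e',p'}]=\partial_{e+e',\,\langle e',p\rangle p'-\langle e,p'\rangle p}.
\end{equation}
We use the following facts from \cite[Proposition~3.1, Corollary~3.2, Lemma~3.3]{KLL15}.
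\begin{enumerate}[(T1)]
\item The vector fields on $X$ are the sums of fields $\partial_{e,p}$ where either $e\in\sigma^\vee_M$ (type~I), or $e$ is a root at some $j$ and $p\in\C\rho_j$ (type~II).
\item Fields of type II are locally nilpotent. Fields of type I with $\langle e,p\rangle=0$ are complete.
\item A non-zero field $\partial_{e,p}$ on $X$ vanishes on the orbit of a face $\tau$ if and only if $e_i>0$ for some $\rho_i\in\tau$, or it is of type I and $p\in\Span_\C\tau$.
\end{enumerate}
Both $\VF(X,Y)$ and $\Lie(X,Y)$ are stable under $\TT$. Hence they contain the homogeneous components of their elements.

Let $\Sigma$ be the collection of the sets $\{i\mid\rho_i\in\tau\}$, where $\tau$ runs over the faces whose orbit is not contained in $Y$. These faces are smooth and $Y$ is closed, so $\Sigma$ is closed under taking subsets. Since $X\setminus Y\neq\TT$, it contains a singleton. For $m\in\sigma^\vee_M$ put $Z(m)=\{i\mid m_i=0\}$. Then
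\[
\chi^m\in I\iff Z(m)\in\Sigma .
\]

We say that $m\in\sigma^\vee_M$ is \emph{attained} if every field of degree $m$ in $\VF(X,Y)$ belongs to $\Lie(X,Y)$. If $m=0$ or $\chi^m\notin I$, then by (T3) every such field $\partial_{m,p}$ has $\langle m,p\rangle=0$, so $m$ is attained. For the remaining $m$ it suffices, by (T2), to find one $\partial_{m,p}\in\Lie(X,Y)$ with $\langle m,p\rangle\neq0$.

\begin{lemma}\label{reduction}
Let $\ell\geq1$, and suppose that every $m$ with $\chi^m\in I^\ell$ is attained. Then $\ell(X,Y)\leq\ell$. If $\ell=1$, then $\ell(X,Y)=0$.
\end{lemma}

\begin{proof}
If $\ell=1$ or $Y=\emptyset$, all degrees in $\sigma^\vee_M$ are attained. As fields of type II are complete, the exponent is then zero.

Let $Y\neq\emptyset$, $\chi^m\in I^\ell$ and $0\neq\partial_{e,p}\in\VF(X,Y)$. We must show that $\partial_{m+e,p}\in\Lie(X,Y)$. This is clear if $m+e$ is a root, and it holds by hypothesis if $e\in\sigma^\vee_M$. So let $e$ be a root at $j$ and $m+e\in\sigma^\vee_M$. By (T3), $e$ has a positive entry as well as a negative one, so $e$ and $m$ are linearly independent. Choose $q$ with $\langle m,q\rangle=0$ and $\langle e,q\rangle=1$. The fields $\partial_{e,\rho_j}$ and $\partial_{m,q}$ are complete and vanish on $Y$. By \eqref{bracket} their bracket has divergence $\chi^{m+e}$. Hence $m+e$ is attained.
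\end{proof}

The bracket just used is the one in the proof of \cite[Theorem~3.7]{KLL15}. For sharp bounds we need it also when the root field does not vanish on $Y$, and even when it is not tangent to $Y$. We then obtain it as a homogeneous component of a single complete field.

\begin{lemma}\label{key}
Let $m\in\sigma^\vee_M$, and let $s$ be a root at $j$ such that $m$ and $s$ are linearly independent and $a=m-s\in\sigma^\vee_M$. Assume that
\begin{enumerate}[$(i)$]
\item $Z(m)\cup\{j\}\in\Sigma$, and
\item $Z(a)\in\Sigma$, or $Z(a)\setminus\{i\}\in\Sigma$ for some $i$ with $s_i>0$.
\end{enumerate}
Then $m$ is attained.
\end{lemma}

\begin{proof}
We first choose $p$ with $\langle a,p\rangle=0$, $\langle s,p\rangle=1$ and $\partial_{a,p}\in\VF(X,Y)$. If $Z(a)\in\Sigma$, any solution of the two equations will do. Otherwise the index $i$ of $(ii)$ lies in $Z(a)$, and we take $p=\rho_i/s_i$. Every face orthogonal to $a$ whose orbit lies in $Y$ contains $\rho_i$, so (T3) applies.

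The field $\partial_{a,p}$ is complete, and $\delta=\partial_{s,\rho_j}$ generates an algebraic action of $\C$ on $X$. Hence
\[
\xi=\sum_{t\geq0}\frac1{t!}(\operatorname{ad}\delta)^t\,\partial_{a,p}
\]
is a finite sum, and it is complete because it is the image of $\partial_{a,p}$ under an automorphism of $X$. For $t\geq1$ the $t$-th term has degree $m+(t-1)s$, whose entries outside $Z(m)\cup\{j\}$ are positive. By $(i)$, every face whose orbit lies in $Y$ has a ray with index outside this set. So all terms vanish on $Y$, and $\xi\in\Lie(X,Y)$.

The component of $\xi$ of degree $m$ is $\partial_{m,p'}$ with $p'=(m_j+1)p-\rho_j$. Since $\langle m,p\rangle=1$, we get $\langle m,p'\rangle=1$.
\end{proof}

\begin{remark}\label{independent}
Suppose that $0\neq m\in\sigma^\vee_M$ is proportional to a root at $j$. Then $m_j>0$ and all other entries of $m$ vanish. If $(i)$ holds, it follows that $\{1,\dots,r\}\in\Sigma$, so $X$ is smooth.
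\end{remark}

\begin{theorem}\label{simplicial}
Let $(X,Y)$ be a toric pair such that $\Cl(X)$ has finite order $d$. Then $\ell(X,Y)\leq d-1$, and $\ell(X,Y)=0$ if $d\leq2$.
\end{theorem}

\begin{proof}
The group $G=\Cl(X)$ is the cokernel of the map $M\to\Z^r$, $m\mapsto(m_i)$. Let $g_i\in G$ be the class of the $i$-th basis vector. If $Z\in\Sigma$, the $g_i$ with $i\notin Z$ generate $G$, because the face given by $Z$ is smooth. Non-negative integers $s_i$, $i\neq j$, are the entries of a root at $j$ if and only if
\begin{equation}\label{subsum}
g_j=\sum_{i\neq j}s_ig_i .
\end{equation}
Put $\ell=\max(1,d-1)$, and let $0\neq m=m^1+\dots+m^\ell$ with $m^k\in\sigma^\vee_M$ and $Z(m^k)\in\Sigma$. By Lemma~\ref{reduction} it suffices to show that $m$ is attained. We construct a root $s$ as in Lemma~\ref{key}. Note that $a=m-s$ always has $a_j>0$.

\smallskip
\noindent\textbf{Case 1: $m_i\geq\ell$ for all $i$.} Choose any $j$ with $\{j\}\in\Sigma$. Then $(i)$ holds. The $g_i$ with $i\neq j$ generate a group of order $d$, so \eqref{subsum} has a solution with $\sum_{i\neq j}s_i\leq d-1$. Thus $s_i\leq m_i$ for all $i$, with equality for at most one $i$. This gives $a\in\sigma^\vee_M$ and $(ii)$.

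\smallskip
\noindent\textbf{Case 2: $m_j<\ell$ for some $j$.} Some summand has $m^k_j=0$. Then $Z(m)\cup\{j\}\subseteq Z(m^k)$, so $(i)$ holds.

Start with $B=\{0\}\subseteq G$ and with all summands unused. As long as there are an unused summand $m^k$ and an index $i\neq j$ with $m^k_i>0$ and $B+g_i\neq B$, replace $B$ by $B\cup(B+g_i)$, declare $m^k$ used, and put $i(k)=i$. We claim that $B=G$ when the process stops.

Suppose not, and let $H\neq G$ be the stabilizer of $B$. Then $|B|\leq d-|H|$, so at most $d-|H|-1$ summands were used. Hence at least $|H|$ are unused. Let $m^k$ be one of them. All $g_i$ with $i\neq j$ and $m^k_i>0$ lie in $H$. Since the $g_i$ with $m^k_i>0$ generate $G$, we see that $m^k_j>0$ and that $g_j$ generates $G/H$. The relation $\sum_im^k_ig_i=0$ now shows that $[G:H]$ divides $m^k_j$. Summing over the unused summands gives $m_j\geq|H|\,[G:H]=d\geq\ell$, a contradiction.

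Thus $g_j$ is the sum of the $g_{i(k)}$ over some set of used summands. Let $s$ be a corresponding root. Since $m^k_{i(k)}>0$, we have $a\in\sigma^\vee_M$. If $m^1$ does not contribute to this sum, then $Z(a)\subseteq Z(m^1)$. If it does, then $s_{i(1)}>0$ and $Z(a)\setminus\{i(1)\}\subseteq Z(m^1)$. So $(ii)$ holds.

\smallskip
It remains to arrange linear independence. If $m$ and $s$ are proportional, Remark~\ref{independent} gives $d=\ell=1$ and shows that $m_j$ is the only non-zero entry of $m$. Then we are in Case~1 and $r=1$. As $n\geq2$, we can add to $s$ a non-zero element of $\sigma^\perp\cap M$. This keeps its entries and makes it independent of $m$.
\end{proof}

For general cones we find the root by a rounding argument familiar from integer programming \cite{CGST86}.

\begin{theorem}\label{general}
Every toric pair of dimension $n$ satisfies $\ell(X,Y)\leq n^2\Delta(X)$.
\end{theorem}

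\begin{proof}
Put $d=\Delta(X)$. By Theorem~\ref{simplicial} we may assume that $X$ is singular, so that every member of $\Sigma$ has fewer than $n$ elements. Let $m$ be a sum of $n^2d$ elements $m^k\in\sigma^\vee_M$ with $Z(m^k)\in\Sigma$, and let $L=\{i\mid m_i<nd\}$. If $L'\subseteq L$ has at most $n$ elements, then $\sum_{i\in L'}m_i<n^2d$. So $L'\subseteq Z(m^k)$ for some $k$, and $L'\in\Sigma$. It follows that $|L|<n$ and $L\in\Sigma$. If $L$ is empty, replace it by a singleton in $\Sigma$. Fix $j\in L$.

We claim that there is a root $s$ at $j$ with $s_i=0$ for $i\in L\setminus\{j\}$ and $s_i<nd$ for all $i$. Given such a root, $m-s\in\sigma^\vee_M$, and both $Z(m)$ and $Z(m-s)$ lie in $L$. The theorem then follows from Lemmas~\ref{reduction} and~\ref{key} and Remark~\ref{independent}.

To prove the claim we work modulo $\sigma^\perp$. Since $L$ gives a smooth face, some element of $M$ has the required entries on $L$. Adding a large multiple of an $m'\in\sigma^\vee_M$ with $Z(m')=L$ turns it into a root $s$. This root lies in the pointed cone
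\[
\{x\mid x_j\leq0,\quad x_i=0\text{ for }i\in L\setminus\{j\},\quad x_i\geq0\text{ for }i\notin L\}.
\]
Each extremal ray of this cone is orthogonal to $\dim\sigma-1$ linearly independent vectors $\rho_{i_1},\rho_{i_2},\dots$. It is therefore spanned by the lattice vector $\pm\det(\rho_{i_1},\rho_{i_2},\dots,\,\cdot\,)$, whose entries have absolute value at most $d$. By Carath\'eodory's theorem $s=\sum\lambda_tc^t$ with $\lambda_t\geq0$ and at most $n$ such vectors $c^t$.

Subtracting integer multiples of the $c^t$ with $c^t_j=0$, we make their coefficients less than $1$. At least one $c^t$ has $c^t_j<0$, and the coefficients of all such vectors add up to at most $1$, since $s_j=-1$. Hence $\sum\lambda_t<n$ and $s_i<nd$.
\end{proof}

\section{Lower bounds for the exponent in every dimension}

We first specialize Theorem~\ref{divergence} to $W=\C\times(\C^*)^{n-1}$, with coordinates $w$ and $t=(t_1,\dots,t_{n-1})$. For $\lambda\in\Q^{n-1}$ let $\dv_\lambda$ be the divergence with respect to the multivalued form $t^\lambda\,dw\wedge\bigwedge dt_i/t_i$. Explicitly,
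\[
\dv_\lambda\theta=\dv_0\theta+\sum_i\lambda_i\,\theta(t_i)/t_i .
\]
For a subfield $K\subseteq\C(W)$ containing $\C$, let $P(K)$ be the set of those $\lambda$ for which no rational vector field $\theta$ satisfies $\theta(K)=0$ and $\dv_\lambda\theta=1$. Clearly $K'\subseteq K$ implies $P(K')\subseteq P(K)$.

\begin{lemma}\label{twisted}
Let $\xi$ be a complete algebraic vector field on $W$ and put $h_\lambda=\dv_\lambda\xi$. For an affine subspace $\Lambda\subseteq\Q^{n-1}$ let $K_\Lambda$ be the field generated over $\C$ by all $\xi^j(h_\lambda)$ with $\lambda\in\Lambda$ and $j\geq0$. If $h_\lambda\neq0$ for some $\lambda\in\Lambda$, then $P(K_\Lambda)\cap\Lambda$ does not span $\Lambda$ affinely.
\end{lemma}

\begin{proof}
Suppose that it contains an affine basis $\lambda^1,\dots,\lambda^s$ of $\Lambda$. As $h_\lambda$ depends affinely on $\lambda$, the $h_{\lambda^i}$ are not all zero, and with their derivatives along $\xi$ they generate $K_\Lambda$. On a finite covering $t_i=\tilde t_i^{\,q}$ the $s$ forms become single valued, and $\xi$ lifts to a complete field. There Theorem~\ref{divergence} gives $\theta$ with $\theta(K_\Lambda)=0$ and $\dv_{\lambda^i}\theta=1$ for some $i$. Both conditions survive averaging over the deck group. So $\lambda^i\notin P(K_\Lambda)$, a contradiction.
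\end{proof}

\begin{lemma}\label{symmetry}
Suppose that $K$ contains a function $f$ with $\partial f/\partial w\neq0$. Then $P(K)\neq\emptyset$. If $(\varepsilon,p)\in\Q\times\Q^{n-1}$ satisfies $\varepsilon+\langle\lambda,p\rangle=0$ for all $\lambda\in P(K)$, then there is $R\in\C(t)$ such that $K$ is annihilated by
\[
(\varepsilon w+R)\frac{\partial}{\partial w}+\sum_ip_it_i\frac{\partial}{\partial t_i}.
\]
\end{lemma}

\begin{proof}
The field $\C(W)$ is finite over $\C(f,t)$. Embed it in a field of Hahn series in the variables $f,t_1,\dots,t_{n-1}$, with Euler derivations $E_0,\dots,E_{n-1}$ and Haar form $\omega'$. Put $u=E_0(w)\neq0$. Then $dw\wedge\bigwedge dt_i/t_i=u\omega'$, and $E_0=u\,\partial/\partial w$ on $\C(W)$.

Let $\lambda\notin P(K)$, $g\in K$ and $\mu\in\Q$. By Lemma~\ref{constant}, the series $(f^\mu g)(t^\lambda u)$ has no constant term. So for every monomial $f^\mu t^{-\lambda}$ that occurs in $gu$ we have $\lambda\in P(K)$. Taking $g=1$ shows that $P(K)\neq\emptyset$.

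Put $\theta=\sum_{i\geq1}p_iE_i$. By the above, $\theta(gu)=\varepsilon gu$ for all $g\in K$. Hence $\theta(u)=\varepsilon u$ and $\theta(K)=0$. As $\theta$ commutes with $E_0$, the function $R=\theta(w)-\varepsilon w$ satisfies $E_0(R)=0$, that is, $R\in\C(t)$. Finally $\theta(t_i)=p_it_i$.
\end{proof}

\begin{theorem}\label{sharp}
Let $n\geq2$ and $d\geq3$, and let
\[
X=\{xy=w^d\}\times(\C^*)^{n-2},\qquad Y=\{y=w=0\}\subseteq X .
\]
Then $(X,Y)$ is a toric pair with $|\Cl(X)|=d$ and $\ell(X,Y)=d-1$.
\end{theorem}

\begin{proof}
Let $z$ be the coordinates of $(\C^*)^{n-2}$, and give the monomial $w^iy^jz^l$ the degree $(i,j,l)$. The rays of $\sigma$ are $\rho_1=(1,0,0)$ and $\rho_2=(1,d,0)$, and $Y$ is the divisor of $\rho_2$. So $|\Cl(X)|=d$, and $X\setminus Y=W$ with $t=(y,z)$. By (T1) and (T3), $\VF(X,Y)$ is spanned by
\begin{itemize}
\item the $\partial_{e,p}$ with $e=(i,j,l)$, $i\geq0$ and $i+dj\geq0$, where $p\in\C\rho_2$ if $i+dj=0$;
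\item the fields $y^jz^l\,\partial/\partial w$ with $j\geq1$.
\end{itemize}
Call a degree \emph{low} if it is $(k,0,l)$ with $0\leq k\leq d-2$. Let $\mathfrak L$ be the space of fields in $\VF(X,Y)$ whose components of low degree preserve $\omega$.

If the sum of two degrees from the list is low, then both are low. Indeed, a degree with $j<0$ has $i\geq d$, and every degree has $i\geq-1$, so both summands must have $j=0$. Hence $\mathfrak L$ is a Lie algebra. It does not contain $w^{d-2}\partial_{0,\rho_2}\in I^{d-2}\VF(X,Y)$. In view of Theorem~\ref{simplicial}, it suffices to show that every complete $\xi\in\VF(X,Y)$ lies in $\mathfrak L$.

\smallskip
\emph{Step 1: truncation.} Write $\bar g$ for the image of $g\in\C[X]$ in
\[
\C[X]/(x,y,w^{d-1})=\C[z^{\pm1}][w]/(w^{d-1}).
\]
Thus $\bar g$ is the sum of the terms of $g$ of low degree. Each field in the list preserves the ideal $(x,y,w^{d-1})$, so $\xi$ induces a derivation $\bar\xi$ of the quotient. The components of $\xi$ of degree $(0,0,l)$ add up to $c(z)\partial_{0,\rho_2}$ for a Laurent polynomial $c$. Therefore
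\begin{equation}\label{leading}
\bar\xi=c(z)\,w\frac{\partial}{\partial w}+\text{terms that raise the order in }w .
\end{equation}
We have $\dv_\lambda\partial_{e,p}=\langle e+(1,\lambda),p\rangle\chi^e$. So all $h_\lambda=\dv_\lambda\xi$ lie in $\C[X]$, and $\bar h_\lambda\equiv c\pmod w$.

Suppose that $\xi\notin\mathfrak L$. Then it has a component $\partial_{e,p}$ with $e=(k,0,l)$, $1\leq k\leq d-2$ and $\langle e,p\rangle\neq0$. Write $e=k(1,\lambda_0)$ and put $f=h_{\lambda_0}$. The monomial $\chi^e$ occurs in $\bar f$, with coefficient $(1+1/k)\langle e,p\rangle$.

\smallskip
\emph{Step 2: a symmetry of $f$.} For an affine subspace $\Lambda\subseteq\Q^{n-1}$ let $\tilde\Lambda\subseteq\Q^n$ be the linear span of $\{1\}\times\Lambda$. Consider the conditions
\[
\text{(a)}\ \ P(K_\Lambda)\subseteq\Lambda,\qquad\qquad\text{(b)}\ \ \text{all degrees occurring in }\bar f\text{ lie in }\tilde\Lambda .
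\]
They hold for $\Q^{n-1}$. Choose a minimal $\Lambda$ satisfying both, and put $K=K_\Lambda$. By (b) we have $\lambda_0\in\Lambda$, so $f\in K$.

The restriction of $\xi$ to $W$ is complete. By (a) and Lemma~\ref{twisted}, the affine span $\Lambda'$ of $P(K)$ is strictly contained in $\Lambda$. It satisfies (a), since $K_{\Lambda'}\subseteq K$. So it violates (b). Hence there is a vector $(\varepsilon,q)$ orthogonal to $\tilde\Lambda'$ but not to all degrees occurring in $\bar f$. With $D=\sum q_it_i\,\partial/\partial t_i$, this says that
\begin{equation}\label{nonzero}
\Big(D+\varepsilon w\frac{\partial}{\partial w}\Big)\bar f\neq0 .
\end{equation}
By Lemma~\ref{symmetry} there is $R\in\C(y,z)$ such that $D+(\varepsilon w+R)\partial/\partial w$ annihilates $K$. For $g=\sum_ig_i(y,z)w^i\in K\cap\C[X]$ this means
\begin{equation}\label{recursion}
(D+\varepsilon i)\,g_i=-(i+1)\,R\,g_{i+1}\qquad(i\geq0).
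\end{equation}

\smallskip
\emph{Step 3: the order of $R$ in $y$.} Since $g\in\C[X]$, we have $\ord_yg_i\geq0$ for $i\leq d-1$. If $\ord_yR>0$, then for $i\leq d-2$ the left hand side of \eqref{recursion} is divisible by $y$. For $g=f$ this contradicts \eqref{nonzero}. Hence $\ord_yR\leq0$, and \eqref{recursion} gives $\ord_yg_{i+1}\geq\ord_yg_i$ for all $i$. In particular, if $y$ divides $g_0$, then it divides every $g_i$. That is,
\begin{equation}\label{rigid}
g\in K\cap\C[X]\ \text{ and }\ \bar g\equiv0\pmod w\quad\Longrightarrow\quad\bar g=0 .
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} As $\bar f\neq0$, \eqref{rigid} shows that $c\neq0$. Let $z^{l'}$ be a monomial of $c$. By (b) we have $(0,0,l')\in\tilde\Lambda$, so $\lambda_1=\lambda_0+(0,l')$ lies in $\Lambda$. Therefore
\[
\xi(z^{l'})/z^{l'}=h_{\lambda_1}-h_{\lambda_0}\in K .
\]
Also $\xi(f)\in K$. Both functions lie in $I=(y,w)$, so by \eqref{rigid} their truncations vanish. This gives $\bar\xi(c)=0$ and $\bar\xi(\bar f)=0$.

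On the other hand $\bar f-c\neq0$. Let $b(z)w^i$, with $1\leq i\leq d-2$, be its term of lowest order in $w$. By \eqref{leading}, the coefficient of $w^i$ in $\bar\xi(\bar f-c)$ is $ibc\neq0$. This contradiction shows that $\xi\in\mathfrak L$.
\end{proof}

Large exponents also occur when $Y$ is a single point.

\begin{proposition}\label{isolated}
Let $n\geq2$, $k\geq1$ and $q>kn+2$ be integers, and put $d=1+q+\dots+q^{n-1}$. Let $X$ be the quotient of $\C^n$ by the action of $\Z_d$ with weights $(1,q,\dots,q^{n-1})$. Then $X$ has an isolated singularity and $\ell(X,\Xs)>k$.
\end{proposition}

\begin{proof}
The action is free outside the origin. So the vector fields on $X$ are the invariant fields on $\C^n$, they all vanish at the singular point, and complete fields lift to complete fields. The degree $e\in\Z^n$ of an invariant homogeneous field satisfies $d\mid\sum e_iq^{i-1}$. Its coordinates are at least $-1$, and at most one is negative.

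Put $m_0=(1,\dots,1)$. If $\max e_i-\min e_i<q$, the coordinates of $e-(\min e_i)m_0$ are the digits in base $q$ of a number $cd$ with $0\leq c<q$. They are thus all equal, and $e\in\Z_{\geq0}\,m_0$. Every other degree has coordinate sum at least $q-2>kn$. It follows that the fields whose components of degree $m_0,2m_0,\dots,km_0$ preserve $\omega$ form a Lie algebra $\mathfrak L$.

Let $\xi$ be a complete invariant field and $h$ its divergence with respect to $dx_1\wedge\dots\wedge dx_n=x^{m_0}\omega$. A component $\partial_{jm_0,p}$ contributes $(j+1)\langle m_0,p\rangle x^{jm_0}$ to $h$. If $\xi\notin\mathfrak L$, the part of $h-h(0)$ of lowest total degree is a multiple of some $x^{jm_0}$. This contradicts Corollary~\ref{vertex}. So $\Lie(X,\Xs)\subseteq\mathfrak L$. But $x^{km_0}\sum x_i\,\partial/\partial x_i$ lies in $I^k\VF(X,\Xs)$ and not in $\mathfrak L$.
\end{proof}

Finally, Theorem~\ref{simplicial} does not extend to all cones with $d=\Delta(X)$.

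\begin{proposition}\label{unimodular}
There is a toric pair with $\Delta(X)=1$ and $\ell(X,Y)\geq1$.
\end{proposition}

\begin{proof}
Let $\rho_1,\dots,\rho_{16}\in\Z^8$ be the incidence vectors of the edges of the complete bipartite graph $K_{4,4}$. Let $N$ be the lattice and $\sigma$ the cone that they generate. The maximal linearly independent subsets are the spanning trees, and each of them generates $N$. So $\Delta(X)=1$. The graph stays connected when three edges are removed, so every non-zero element of $M$ has at least four non-zero entries.

Let $m_0\in M$ have all entries equal to $1$, and let $Y$ be the union of the divisors of $\rho_2,\dots,\rho_{16}$. Then $X\setminus Y\cong\C\times(\C^*)^6$, and $\chi^{m_0}\omega$ is regular and nowhere vanishing there.

Let $e\neq m_0$ be a degree occurring in $\VF(X,Y)$. By (T3), the entries $e_2,\dots,e_{16}$ are non-negative and at most one is zero. At least three of them differ from $1$, so their sum is at least $16$. For $m_0$ the sum is $15$. Hence no bracket of fields in $\VF(X,Y)$ has a component of degree $m_0$. Moreover, $m_0$ is a vertex of the convex hull of the degrees. By Corollary~\ref{vertex}, the component of degree $m_0$ of a complete field in $\VF(X,Y)$ preserves $\omega$. So $\partial_{m_0,\rho_1}\in\VF(X,Y)\setminus\Lie(X,Y)$.
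\end{proof}

\section{Toric surfaces with the strong algebraic density property}

In this section we identify the vector fields on $V_{d,e}$ with the invariant fields on $\C^2$. The field $u^iv^j(\alpha u\,\partial/\partial u+\beta v\,\partial/\partial v)$ has degree $(i,j)$. Let $0<e'<d$ be the inverse of $e$ modulo $d$, and let $J$ be the set of non-zero $(i,j)$ with $0\leq i<e$, $0\leq j<e'$ and $d\mid i+ej$. We use the following results of \cite{KLL15}, which rely on \cite{Br04} and \cite{AZ13}.

\begin{enumerate}[(S1)]
\item Every degree in $\sigma^\vee_M\setminus J$ is attained (Lemma~5.7).
\item Up to an equivariant automorphism, a complete invariant field either has one of the forms (1), (2a), (3) of Theorem~4.10, or $(d,e)=(4k,2k+1)$ and its flow preserves the fibration $u^2-v^2$ (Lemmas~4.3--4.9). In the first case its components with degree in $J$ preserve $\omega$ (proof of Lemma~5.8).
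\item For $e\neq1$, a graded Lie algebra of invariant fields that contains all fields of type~II is stable under equivariant automorphisms (proof of Lemma~5.8).
\end{enumerate}

In the second case of (S2), Brunella's normal form, written for the coordinates $u+v$ and $u-v$, is
\begin{equation}\label{exceptional}
c\Big(u\frac{\partial}{\partial u}+v\frac{\partial}{\partial v}\Big)+A(u^2-v^2)\Big(v\frac{\partial}{\partial u}+u\frac{\partial}{\partial v}\Big),\qquad c\in\C,\ A\in\C[t].
\end{equation}
The group acts by $(u,v)\mapsto(\zeta u,-\zeta v)$. This multiplies $u^2-v^2$ by $\zeta^2$ and changes the sign of $v\,\partial/\partial u+u\,\partial/\partial v$. So \eqref{exceptional} is invariant exactly when $A\in t^k\C[t^{2k}]$. Case (2b) of \cite[Theorem~4.10]{KLL15} has $A\in\C[t^{2k}]$ instead, and this affects Theorem~5.4 and Corollary~5.5 there.

\begin{theorem}\label{surfaces}
The surface $V_{d,e}$ has the strong ADP exactly in the following two cases:
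\begin{enumerate}[$(i)$]
\item $e\mid d+1$ and $e^2\neq d+1$;
\item $8\mid d$ and $e=d/2+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $(d,e)$ is not of the form $(4k,2k+1)$, case (2b) does not occur, and \cite[Corollary~5.5]{KLL15} gives criterion $(i)$.

Let $(d,e)=(4k,2k+1)$. Then $(i)$ fails, and we must show that the strong ADP holds exactly for even $k$. Here $e'=e$ and
\[
J=\{(2k+1-2t,\,2t-1)\mid1\leq t\leq k\}\cup\{(2k,2k)\}.
\]
The field $\eta=(u^2-v^2)^k(v\,\partial/\partial u+u\,\partial/\partial v)$ is invariant. It is complete, being a linear field multiplied by one of its first integrals. We have
\[
\dv_\omega\eta=-\frac{(u^2-v^2)^k(u^2+v^2)}{uv}.
\]
The coefficient of $u^{2k+1-2t}v^{2t-1}$ is $\pm\big(\binom kt-\binom k{t-1}\big)$. It vanishes only for $2t=k+1$, that is, in degree $(k,k)$.

If $k$ is even, the components of $\eta$ show that all degrees in $J$ other than $(2k,2k)$ are attained. Among them are the linearly independent degrees $m=(1,2k-1)$ and $m'=(2k-1,1)$. Choose $p$ with $\langle m,p\rangle=0$ and $\langle m',p\rangle=1$. By \eqref{bracket}, $[\partial_{m,p},\partial_{m',p}]$ has non-zero divergence, so $(2k,2k)$ is attained as well. With (S1) this gives the strong ADP.

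If $k$ is odd, let $\mathfrak L$ be the space of invariant fields whose component of degree $(k,k)$ preserves $\omega$. Every non-zero degree $(i,j)$ has $i+j\geq2k$, so $\mathfrak L$ is a proper graded Lie subalgebra. It contains $\eta$, hence all invariant fields \eqref{exceptional}. By (S2) and (S3) it contains every complete invariant field. So the strong ADP fails.
\end{proof}

The first new example is $V_{8,5}$. There $\eta$ has the component $u^3v(u\,\partial/\partial u-2v\,\partial/\partial v)$, which has degree $(3,1)\in J$ and does not preserve $\omega$.

\section{Consequences for holomorphic automorphisms}\label{sec:hol}

The passage from the algebraic to the holomorphic density property in \cite[Proposition~6.2]{KLL15} keeps the exponent. The relative Anders\'en--Lempert theorem \cite[Theorem~6.3]{KLL15} therefore takes the following explicit form.

\begin{corollary}
Let $(X,Y)$ be a toric pair of dimension $n$ and let $d=\Delta(X)$. If $X$ is $\Q$-factorial, put $\ell=0$ for $d\leq2$ and $\ell=d-1$ for $d\geq3$. Otherwise put $\ell=n^2d$.

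Let $U\subseteq X$ be open, and let $\Phi_t\colon U\to X$, $t\in[0,1]$, be a $C^1$ isotopy of injective holomorphic maps with Stein Runge images that starts at the inclusion. Assume that its velocity fields are holomorphic sections of the sheaf generated by $I^\ell\VF(X,Y)$. Then $\Phi_1$ is a locally uniform limit of holomorphic automorphisms of $X$ that fix $Y$ pointwise.
\end{corollary}

In particular, when $X$ is smooth, the velocity fields need only vanish on $Y$.

\end{document}
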